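\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cU}{\mathcal{U}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathsf{B}}\newcommand{\sZ}{\mathsf{Z}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\EE}{\mathbb{E}}
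\newcommand{\up}{\mathrm{up}}\newcommand{\down}{\mathrm{down}}\newcommand{\poly}{\mathrm{poly}}
\newcommand{\djoin}{\mathbin{\dot{\bowtie}}}\newcommand{\jjoin}{\mathbin{\hat{\bowtie}}}
\newcommand{\rem}{\mathbin{\%}}

\title{Tight Bounds on the Blow-Up of a Single Family Algebra Operation on BDDs and ZDDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary decision diagrams (BDDs) and zero-suppressed binary decision diagrams (ZDDs) store families of sets, and family algebra operations build new diagrams from old ones. Nakamura, Nishino, and Denzumi showed that, for fifteen of these operations, one application can turn polynomial-sized operands into a result that is superpolynomial under every element order. We determine how large the result can be. Consider $n$ elements and operands of size at most $N$, where $n^{54}\le N\le 2^{n/2}$. For both BDDs and ZDDs, the worst-case size of the result under its best order is $\Theta(2^n/n)$ for the three joins, meet, and delta; $\Theta(2^n\log N/n^2)$ for quotient and remainder; and $\Theta(2^n/n^{3/2})$ for the other eight operations. For those eight, the earlier bound was $2^{\Omega(\sqrt n)}$. We also determine the exponent, up to a constant factor, for every $N\ge 2n$. As a function of the operand size, the blow-up on BDDs is always $2^{\Theta(N)}$. On ZDDs it is $2^{\Theta(N)}$, $2^{\Theta(N/\log N)}$, $2^{\Theta(N^{2/3})}$, or $2^{\Theta(\sqrt N)}$, depending on the operation.
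\end{abstract}

\section{Introduction}
Many combinatorial algorithms work with a family of sets that is too large to list. Such a family can often be stored as a \emph{binary decision diagram} (BDD)~\cite{bryant86} or a \emph{zero-suppressed binary decision diagram} (ZDD)~\cite{minato93}. The diagram is commonly assembled from simpler ones by the operations of \emph{family algebra}~\cite{minato94,knuth11}, so the cost of one operation is a basic quantity.

Union, intersection, difference, and symmetric difference take polynomial time. The fifteen operations in Table~\ref{tb:ops} do not, because their results can be too large, even if the elements are reordered afterwards~\cite{nnd24}. However, the known lower bounds are far from the size $\Theta(2^n/n)$ of the largest diagrams on $n$ elements, and they do not show which operations are really more expensive than others. In this paper we prove matching upper and lower bounds for all fifteen.

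\begin{table}[tbp]
\centering
\caption{The operations, the order of $W_\diamond(n,N)$ in Theorem~\ref{thm:main}, and the ZDD exponent $\varphi_\diamond(N)$ in Theorem~\ref{thm:size}.}
\label{tb:ops}
{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{llll}
\toprule
Operation & Definition & $W_\diamond(n,N)$ & $\varphi_\diamond(N)$\\
\midrule
Join $\cF\sqcup\cG$ & $\{F\cup G\mid F\in\cF,G\in\cG\}$ & $2^n/n$ & $N$\\
Disjoint join $\cF\djoin\cG$ & $\{F\cup G\mid F\in\cF,G\in\cG,F\cap G=\emptyset\}$ & $2^n/n$ & $N$\\
Joint join $\cF\jjoin\cG$ & $\{F\cup G\mid F\in\cF,G\in\cG,F\cap G\ne\emptyset\}$ & $2^n/n$ & $N$\\
Meet $\cF\sqcap\cG$ & $\{F\cap G\mid F\in\cF,G\in\cG\}$ & $2^n/n$ & $N^{2/3}$\\
Delta $\cF\boxplus\cG$ & $\{F\oplus G\mid F\in\cF,G\in\cG\}$ & $2^n/n$ & $N$\\
\midrule
Quotient $\cF/\cG$ & $\{S\mid\forall G\in\cG:S\cup G\in\cF,\ S\cap G=\emptyset\}$ & $2^n\log N/n^2$ & $N$\\
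Remainder $\cF\rem\cG$ & $\cF\setminus(\cG\sqcup(\cF/\cG))$ & $2^n\log N/n^2$ & $N$\\
\midrule
Restrict $\cF\bigtriangleup\cG$ & $\{F\in\cF\mid\exists G\in\cG:G\subseteq F\}$ & $2^n/n^{3/2}$ & $N$\\
Permit $\cF\oslash\cG$ & $\{F\in\cF\mid\exists G\in\cG:F\subseteq G\}$ & $2^n/n^{3/2}$ & $\sqrt N$\\
Nonsuperset $\cF\searrow\cG$ & $\cF\setminus(\cF\bigtriangleup\cG)$ & $2^n/n^{3/2}$ & $N$\\
Nonsubset $\cF\nearrow\cG$ & $\cF\setminus(\cF\oslash\cG)$ & $2^n/n^{3/2}$ & $\sqrt N$\\
Maximal $\cF^\uparrow$ & inclusion-maximal members of $\cF$ & $2^n/n^{3/2}$ & $\sqrt N$\\
Minimal $\cF^\downarrow$ & inclusion-minimal members of $\cF$ & $2^n/n^{3/2}$ & $N$\\
Minimal hitting set $\cF^\sharp$ & $\{S\mid\forall F\in\cF:S\cap F\ne\emptyset\}^\downarrow$ & $2^n/n^{3/2}$ & $N$\\
Closure $\cF^\cap$ & intersections of one or more members of $\cF$ & $2^n/n^{3/2}$ & $N/\log N$\\
\bottomrule
\end{tabular}}
\end{table}

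\subsection{Related Work}
The closest work is that of Nakamura, Nishino, and Denzumi~\cite{nnd24}, which also traces the origin of each operation. Their operands use extra \emph{selector} elements, so that one operation forms the union or intersection of many simple families. For the first seven operations in Table~\ref{tb:ops}, they obtain the hidden weighted bit function~\cite{bryant91} in this way. This gives the lower bound $2^{n/10}/\poly(n)$, or $2^{\Omega(N^{1/3})}$ in terms of the operand size $N$. For the other eight they use permutation matrices, and their theorems give $2^{\Omega(\sqrt n)}$ and $2^{\Omega(N^{1/4})}$. They ask whether these eight admit a bound $\alpha^n/\poly(n)$ with $\alpha>1$, and whether non-trivial upper bounds exist. For the basic set operations, the largest increase in BDD size after optimal reordering was determined by Bollig and Wegener~\cite{bw00}.

Results on other problems can be used to improve some of these bounds. Savick\'y and \v{Z}\'ak~\cite{sz00} proved a $2^{n-o(n)}$ lower bound for read-once branching programs. Their function outputs the input bit addressed by a weighted sum, and with binary selectors it gives $2^{n-o(n)}$ for join. Andreev et al.~\cite{abcr99} reached $2^{n-O(\log n)}$ for other functions. Hayase and Imai~\cite{hi98} showed that a monotone function with a linear-sized disjunctive normal form can need a superpolynomial BDD. Monotone formulas built from expanders need BDDs of size exponential in the formula size~\cite{bs17,acms20}. This readily gives $2^{\Omega(N)}$ for several operations, such as join and restrict on ZDDs, and we do not claim that observation as new. To our knowledge, neither the constant-factor bounds nor the subexponential ZDD growth rates below were known.

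\subsection{Our Contribution}
Let $\sB_<(\cF)$ and $\sZ_<(\cF)$ be the sizes of the smallest BDD and ZDD of $\cF$ under the element order $<$. For $\sD\in\{\sB,\sZ\}$ and an operation $\diamond$, define
\[
W^{\sD}_\diamond(n,N)=\max\ \min_{<'}\ \sD_{<'}(\text{result of }\diamond).
\]
The maximum is over all operands on $n$ elements that have $\sD$-size at most $N$ each under some common order. Thus a lower bound on $W$ holds however the result is reordered, and it bounds the running time of every algorithm for the operation. Throughout, $n$ is sufficiently large, implied constants are absolute, and logarithms are binary.

\begin{theorem}\label{thm:main}
Let $n^{54}\le N\le2^{n/2}$ and $\sD\in\{\sB,\sZ\}$. Then $W^{\sD}_\diamond(n,N)$ is
\begin{enumerate}
\item[(i)] $\Theta(2^n/n)$ for join, disjoint join, joint join, meet, and delta;
\item[(ii)] $\Theta(2^n\log N/n^2)$ for quotient and remainder;
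\item[(iii)] $\Theta(2^n/n^{3/2})$ for restrict, permit, nonsuperset, nonsubset, maximal, minimal, minimal hitting set, and closure.
\end{enumerate}
\end{theorem}

Part (iii) answers the first question of~\cite{nnd24} with the optimal base $\alpha=2$ and the optimal polynomial factor. By part (i), a single join of polynomial-sized diagrams can be, up to a constant factor, as hard to represent as any family. Our second theorem covers operands down to linear size.

\begin{theorem}\label{thm:size}
Let $N\ge2n$. For every operation $\diamond$ in Table~\ref{tb:ops},
\[
\log W^{\sB}_\diamond(n,N)=\Theta(n)\qquad\text{and}\qquad\log W^{\sZ}_\diamond(n,N)=\Theta(\min\{n,\varphi_\diamond(N)\}),
\]
where $\varphi_\diamond$ is given in the table. The upper bounds hold without reordering.
\end{theorem}

Taking $n=\lfloor N/2\rfloor$ gives the growth rates in the abstract. Five operations are therefore subexponential in the size of their ZDD operands, which gives non-trivial upper bounds of the kind asked for in~\cite{nnd24}, at the level of output size. For example, minimal can blow up a ZDD to $2^{\Theta(N)}$ nodes, but maximal only to $2^{\Theta(\sqrt N)}$.

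\section{Preliminaries}

\subsection{Decision Diagrams and Sections}
A decision diagram on an ordered base set $V$, with $|V|=n$, is a rooted acyclic graph with terminals $\top$ and $\bot$. Every other node has a label in $V$, a lo-arc, and a hi-arc, and labels increase along paths. A set $S$ selects the path that takes the hi-arc exactly at the nodes whose labels are in $S$. In a BDD, $S$ is a member if this path ends at $\top$. In a ZDD, every element of $S$ must in addition occur as a label on the path. The size is the number of nodes, including both terminals.

For $T\subseteq V$ and a \emph{prefix} $P\subseteq V\setminus T$, the \emph{section} of $\cF$ on $T$ is
\[
\cF[P]=\{A\subseteq T\mid P\cup A\in\cF\}.
\]
The set $T$ will be clear from the context. Let $w_T(\cF)$ be the number of distinct sections on $T$. Given an order, let $T_t$ consist of its last $t$ elements. We call the numbers $w_{T_t}(\cF)$ the \emph{widths} of $\cF$. The following standard fact lets us treat BDDs and ZDDs together.

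\begin{lemma}\label{lem:width}
For $\sD\in\{\sB,\sZ\}$, we have $\max_t w_{T_t}(\cF)\le\sD_<(\cF)\le2+\sum_{t=1}^n w_{T_t}(\cF)$.
\end{lemma}
\begin{proof}
Follow the path of $P$ to the first node that is a terminal or has its label in $T_t$. In a ZDD, take $\bot$ instead if an element of $P$ was skipped. This node determines $\cF[P]$. Conversely, in a smallest diagram, the nodes labeled by the first element of $T_t$ represent distinct sections on $T_t$.
\end{proof}

If membership can be decided by reading the elements in order with at most $w$ memory states at each position, then all widths are at most $w$, and both sizes are at most $2+nw$. Moreover, $w_{T_t}\le\min\{2^{n-t},2^{2^t}\}$. Using the second bound when $2^t\le n/2$, we get
\begin{equation}\label{eq:trivial}
\sD_<(\cF)=O(2^n/n)\quad\text{for every family and every order.}
\end{equation}

Let $\mu(\cF)$ be the minimum, over all orders, of the largest width. It is a lower bound on both sizes under every order. Write $\overline\cF=\{V\setminus F\mid F\in\cF\}$. Passing to $\overline\cF$ or to $2^V\setminus\cF$ preserves all widths and the BDD size.

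To \emph{condition} a family is to fix the presence or absence of some elements and remove them from the base set. A section of the conditioned family is a function of a section of the original family. Hence conditioning does not increase the widths in the induced order, and it does not increase $\mu$.

\subsection{Relations among Family Algebra Operations}
Let $\up(\cF)$ and $\down(\cF)$ be the families of all supersets and all subsets of members of $\cF$.

\begin{lemma}\label{lem:rel}
\begin{enumerate}
\item[(a)] The map $\cF\mapsto\overline\cF$, applied to the operands and the result, exchanges join with meet, restrict with permit, nonsuperset with nonsubset, and minimal with maximal.
\item[(b)] Let $z^*\notin V$. Conditioning $(\cH\cup(\{\{z^*\}\}\sqcup2^V))^\cap$ on the absence of $z^*$ gives $\down(\cH)$.
\item[(c)] Let $\cG\ne\emptyset$, let $U$ be the union of its members, and let $\cQ=\cF/\cG$. Then $\cQ\subseteq2^{V\setminus U}$ and
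\[
\cF\rem\cG=\cF\setminus\{S\mid S\cap U\in\cG,\ S\setminus U\in\cQ\}.
\]
If some $G_0\in\cG$ has $G_0\cup S\in\cF$ for all $S\subseteq V\setminus U$, then $2^{V\setminus U}\setminus\cQ$ is a conditioning of $\cF\rem\cG$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) follow from the definitions; for the last claim, fix the part inside $U$ to be $G_0$. For (b), an intersection without $z^*$ involves a member of $\cH$. Conversely, $S=H\cap(S\cup\{z^*\})$ whenever $S\subseteq H\in\cH$.
\end{proof}

Allowing the empty intersection in the closure adds only the set $V$. This changes each width by at most one and affects none of our results.

\section{Blow-Up from Polynomial-Sized Operands}

\subsection{High-Level Idea}
To prove Theorem~\ref{thm:main} we cannot afford selector elements for the operations in (i) and (iii), since each unused element costs a factor of two. Instead, we attach to each set a \emph{tag} that can be computed with polynomial width, and we keep the sets whose tags lie in a random collection. The operation then enlarges these sets by six elements. Membership of a set in the result depends on the tags of many of its subsets. We show that, for every choice $T$ of the last $\log n+O(\log\log n)$ elements, almost all relevant prefixes have different sections.

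All the lower bounds in this section use the following observation. Suppose that each set $S$ has a finite set $\Lambda(S)$ of tags. Let $\Psi$ contain each tag independently with probability $p$, and call $S$ \emph{clear} if $\Lambda(S)\cap\Psi=\emptyset$. Fix $T$ and two distinct prefixes $P,P'$. A tag of $P\cup A$, where $A\subseteq T$, is \emph{private} if it is not a tag of any other set of the form $P\cup A'$ or $P'\cup A'$ with $A'\subseteq T$.

\begin{lemma}\label{lem:collision}
Suppose that every $P\cup A$ has at least $\kappa$ private tags, and let $\Gamma\subseteq2^T$. The probability that $\{A\in\Gamma\mid P\cup A\text{ is clear}\}$ and $\{A\in\Gamma\mid P'\cup A\text{ is clear}\}$ coincide and have at least $M$ members is at most $e^{-p\kappa M}$.
\end{lemma}
\begin{proof}
Reveal $\Psi$ on the tags of all sets $P'\cup A$. This fixes the second family. If it has at least $M$ members, the event requires at least $\kappa M$ distinct unrevealed tags to lie outside $\Psi$.
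\end{proof}

The upper bounds in (ii) and (iii) come from reordering. For (ii) we move some elements of the divisor to the end. For (iii) we shuffle the last $n/8$ elements at random.

\subsection{Lower Bounds for Every Element Order}

\subsubsection{The Main Construction}
Put $r=6$ and $k=\lfloor n/2\rfloor$. All congruences are modulo $2r+1=13$.

\begin{proposition}\label{prop:shadow}
Let $\cW$ be $2^V$ or $\binom Vk$. There are a set $X\subseteq V$, a residue $j$, and a family $\cA$ with the following properties. Put $\cD=\{S\in\cW\mid|S\cap X|\equiv j\}$ and $\cC=\cD\setminus(\cA\djoin\binom Xr)$.
\begin{enumerate}
\item[(a)] Every $B\in\cA$ has $|B\cap X|\equiv j-r$, and $\cA$ has widths $O(n^{51})$ under some order.
\item[(b)] Let $\cO$ be a family such that $\cO\cap\cD$ is $\cC$ or $\cD\setminus\cC$. If $\cW=\binom Vk$, assume also that the members of $\cO$ all have size at most $k+r$, or all have size at least $k-r$. Then $\mu(\cO)=\Omega(|\cW|/n)$.
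\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.} Split $V=\{1,\dots,n\}$ into consecutive blocks $X_0,X,Y$, with $|X_0|=s=\lceil17\log n\rceil$ and $|X|=m=\lfloor\sqrt n\rfloor$. Identify the subsets of $X_0$ with the elements of $\FF_{2^s}$. For $R\subseteq V$, let $f_R(\xi)=\sum_{i\in R}\xi^i$. Then $f_{R\oplus R'}=f_R+f_{R'}$, and $f_R$ has at most $n$ roots if $R\ne\emptyset$. Define
\[
\tau(B)=(\alpha,\beta,\gamma),\qquad\alpha=B\cap X_0,\quad\beta=f_{B\cap X}(\alpha),\quad\gamma=f_{B\cap Y}(\beta).
\]
We call $\alpha$ the \emph{seed} of $B$. The use of graphs of polynomials to get nearly disjoint tag sets follows Nisan and Wigderson~\cite{nw94}.

Choose $j$ so that $|\cD|\ge|\cW|/13$. Let $\Psi$ contain each triple with probability $p=m^{-r}/4$, and put
\[
\cA=\{B\mid\tau(B)\in\Psi,\ |B\cap X|\equiv j-r\},\qquad
\Lambda(S)=\Bigl\{\tau(S\setminus R)\Bigm|R\in\tbinom{S\cap X}{r}\Bigr\}.
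\]
Membership in $\cA$ can be decided with $13\cdot2^{3s}$ states, which proves (a). The family $\cC$ consists of the clear members of $\cD$.

Let $M=Cn$ for an absolute constant $C$ chosen below. If $\cW=2^V$, let $t$ be least with $2^t\ge100M$. If $\cW=\binom Vk$, let $t$ be least with $2^t/\sqrt t\ge10^4M$. In both cases $2^t=O(n\sqrt{\log n})$. We will show that $w_T(\cO)=\Omega(|\cW|/n)$ for every $t$-set $T$.

\emph{Step 1: regular prefixes.} Fix $T$. Call $\alpha$ \emph{faithful} if $f_\Delta(\alpha)\ne0$ for all nonempty $\Delta\subseteq X$ with $|\Delta\setminus T|\le4r$. At most $n2^t(m+1)^{4r}=n^{14+o(1)}$ seeds are not faithful. Call a prefix $P$ \emph{regular} if $|P\cap X|\ge m/3$ and all the sets $P\cup A$ with $A\subseteq T$ have faithful seeds. By a union bound and Hoeffding's inequality, the number of sets $S$ for which $S\setminus T$ is not regular is at most
\[
2^n\bigl(2^tn^{14+o(1)}2^{-s}+e^{-\Omega(m)}\bigr)=O(2^n/n)=o(|\cW|).
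\]

\emph{Step 2: private tags.} Let $P\ne P'$ be regular. Call the pair \emph{near} if $P\oplus P'\subseteq X$, and \emph{far} otherwise. For a near pair, name the prefixes so that there is an element $v\in P\setminus P'$. We claim that every $S=P\cup A$ has at least $c_0m^r$ private tags if the pair is far, and at least $c_0m^{r-1}$ if it is near. Here $c_0>0$ is an absolute constant.

Let $\alpha$ be the seed of $S$. We consider only the tags $\tau(S\setminus R)$ with $R\in\binom{P\cap X}r$; note that $R\cap T=\emptyset$. Since $\alpha$ is faithful, these tags have distinct $\beta$-coordinates. Suppose that $\tau(S\setminus R)=\tau(S'\setminus R')$, where $S'\ne S$ is $P\cup A'$ or $P'\cup A'$, and $R'\in\binom{S'\cap X}r$. Then $S'$ also has seed $\alpha$.

If $S'\cap Y\ne S\cap Y$, then $\beta$ is a root of $f_{(S\oplus S')\cap Y}$. Over all $S'$, this spoils at most $2^{t+1}n=o(m^{r-1})$ choices of $R$.

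Otherwise $S\oplus S'\subseteq X$. Put $\Delta=A\oplus A'\oplus R\oplus R'$. Then $\Delta\subseteq X$, and $\Delta\setminus T=R\oplus(R'\setminus T)$ has at most $2r$ elements. There are two cases.
\begin{itemize}
\item $S'=P\cup A'$. Equality of the $\beta$-coordinates gives $f_\Delta(\alpha)=0$, so $\Delta=\emptyset$. Hence $R=R'\setminus T$, and $R=R'$ because both have $r$ elements. Then $A=A'$, a contradiction.
\item $S'=P'\cup A'$. Now the pair is near and $f_\Delta(\alpha)=f_{P\oplus P'}(\alpha)$. By faithfulness, this equation has at most one solution $\Delta_0\subseteq X$ with $|\Delta_0\setminus T|\le2r$, and this solution does not depend on $R$ or $S'$. If $\Delta_0\subseteq T$, then $R=R'\setminus T\subseteq P'$, so no $R$ containing $v$ is spoiled. If $\Delta_0\not\subseteq T$, then no $R$ disjoint from $\Delta_0$ is spoiled, since $R'$ would have to contain $R\cup(\Delta_0\setminus T)$. In either situation $\Omega(m^{r-1})$ choices remain.
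\end{itemize}
This proves the claim.

\emph{Step 3: choice of $\Psi$.} Say that distinct regular prefixes $P,P'$ \emph{collide} on $T$ if $\cD[P]=\cD[P']$, $\cC[P]=\cC[P']$, and $|\cC[P]|\ge M$. Take $C=12/c_0$. By Lemma~\ref{lem:collision} with $\Gamma=\cD[P]$, a far pair collides with probability at most $e^{-3n}$, and a near pair with probability at most $e^{-3m}$. The expected number of collisions, summed over all $T$, is at most
\[
n^t\bigl(4^ne^{-3n}+2^{n+m}e^{-3m}\bigr)\le2^{n-m}.
\]
Also, each set fails to be clear with probability at most $pm^r=1/4$. By Markov's inequality, we can fix $\Psi$ so that there are at most $2^{n-m+2}$ collisions and $|\cC|\ge|\cD|/2\ge|\cW|/26$.

\emph{Step 4: many rich prefixes.} Fix $T$, and call $P$ \emph{rich} if it is regular and $|\cC[P]|\ge M$. We first check that the prefixes with $|\cC[P]|<M$ account for at most $|\cW|/100$ members of $\cC$. For $\cW=2^V$, they account for at most $M2^{n-t}\le2^n/100$. For $\cW=\binom Vk$, they account for at most
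\[
\binom{n-t}{\lfloor(n-t)/2\rfloor}\sum_{i=0}^t\min\Bigl\{M,\binom ti\Bigr\}
\le(1+o(1))\frac{|\cW|}{2^t}\Bigl(21\sqrt t\,M+\frac{2^t}{400}\Bigr)\le\frac{|\cW|}{100},
\]
where Chebyshev's inequality bounds the terms with $|i-t/2|>10\sqrt t$. Together with Step 1, this shows that rich prefixes account for $\Omega(|\cW|)$ members of $\cC$. Each accounts for at most $2^t=O(n)$ members in the first case, and at most $\binom t{\lfloor t/2\rfloor}=O(n)$ in the second. So there are $\Omega(|\cW|/n)$ rich prefixes.

\emph{Step 5: distinct sections.} Delete one prefix from each colliding pair. Among the remaining rich prefixes, keep those with the most common pair of residues of $|P\cap X|$ and $|P|$. There are still $\Omega(|\cW|/n)$ of them. If $\cW=2^V$, they all have the same $\cD[P]$, so their sections $\cO[P]$ are distinct.

If $\cW=\binom Vk$, then prefixes of equal size have the same $\cD[P]$, and so have distinct families $\cO[P]\cap\cD[P]$. For each size, delete the prefix, if any, for which this family is empty. Now each $\cO[P]$ contains a set of size $k-|P|$. By the assumption in (b), $\cO[P]=\cO[P']$ implies that $|P|$ and $|P'|$ differ by at most $r$. Since they are congruent, they are equal, and hence $P=P'$.
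\end{proof}

In the next two proofs, all operands have widths $O(n^{52})$, because it suffices to add a counter to the states used for $\cA$. Their sizes are therefore at most $n^{54}$. When an extra element is needed, we apply the proposition to $n-1$ elements.

\subsubsection{Join, Disjoint Join, Joint Join, Meet, and Delta}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The upper bound is~\eqref{eq:trivial}. For the lower bound, take $\cW=2^V$ and $\cR=\binom Xr$. Suppose that $S\in\cD$ equals $B\cup R$ or $B\oplus R$, with $B\in\cA$ and $R\in\cR$. Then $|S\cap X|-|B\cap X|$ lies in $[-r,r]$ and is congruent to $r$. So it equals $r$, and $B\cap R=\emptyset$. Thus each of $\cA\sqcup\cR$, $\cA\djoin\cR$, and $\cA\boxplus\cR$ meets $\cD$ in exactly $\cD\setminus\cC$, and has $\mu=\Omega(2^n/n)$.

For joint join, add one new element to every member of both operands, and condition on its presence to recover $\cA\sqcup\cR$. Meet follows from Lemma~\ref{lem:rel}(a).
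\end{proof}

\subsubsection{Restrict and the Other Inclusion-Based Operations}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(iii)]
Take $\cW=\binom Vk$, so that $|\cW|/n=\Theta(2^n/n^{3/2})$, and let $\cA'=\cA\cap\binom V{k-r}$. If $S\in\cD$ contains $B\in\cA'$, then $|S\setminus B|=r$, and the congruences force $S\setminus B\subseteq X$. Hence $\up(\cA')\cap\cD=\cD\setminus\cC$. Proposition~\ref{prop:shadow}(b) therefore applies to each of the families
\[
\tbinom Vk\bigtriangleup\cA',\qquad\tbinom Vk\searrow\cA',\qquad\bigl(\cA'\cup\tbinom Vk\bigr)^\downarrow,\qquad\overline{\bigl(\cA'\cup\tbinom V{k+1}\bigr)^\sharp},\qquad\up(\cA').
\]
For the fourth, note that it consists of the maximal sets containing no member of $\cA'\cup\binom V{k+1}$. These have size at most $k$, and those of size $k$ are exactly the $k$-sets outside $\up(\cA')$.

The first four families handle restrict, nonsuperset, minimal, and minimal hitting set. The fifth handles closure, by Lemma~\ref{lem:rel}(b) with $\cH=\overline{\cA'}$. Permit, nonsubset, and maximal follow from Lemma~\ref{lem:rel}(a).
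\end{proof}

\subsubsection{Quotient and Remainder}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(ii)]
Put $\ell=\lfloor\frac12\log N\rfloor$. Let $s$ be least with $K=2^s-1\ge16n/\ell$, so that $2^s=O(n/\log N)$. Split $V$ into $X$ and $Y$ with $|X|=s$. Put $M=24n$, and let $t$ be least with $2^t\ge4M$. Identify $2^Y$ with $\FF_2^Y$.

For each of the $K$ nonempty sets $u\subseteq X$, choose an independent random linear map $H_u\colon\FF_2^Y\to\FF_2^\ell$. Consider a subspace spanned by the singletons of a $t$-set $T\subseteq Y$ and one nonempty subset of $Y\setminus T$. A given $H_u$ fails to be injective on it with probability at most $2^{t+1-\ell}\le2^{-\ell/2}$. So at least $K/2$ of the maps fail with probability at most $2^K2^{-\ell K/4}\le2^{-2n}$. There are at most $n^t2^n$ such subspaces. We can therefore fix the maps so that at least $K/2$ of them are injective on each one.

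Give $S\subseteq Y$ the $K$ tags $(u,H_uS)$, and take $p=1/(4K)$. For distinct prefixes $P,P'\subseteq Y\setminus T$, the sets $P\cup A$ and $P'\cup A$ form a coset of one of the above subspaces. Hence Lemma~\ref{lem:collision} applies with $\kappa=K/2$ and $\Gamma=2^T$, and gives probability at most $e^{-3n}$.

Let $\cQ\subseteq2^Y$ be the family of clear sets. By a union bound and Markov's inequality, we can fix $\Psi$ so that $|\cQ|\ge2^{|Y|}/2$ and, for every $T$, the prefixes with $|\cQ[P]|\ge M$ have distinct sections. As $M\le2^t/4$, at least a quarter of all prefixes have $|\cQ[P]|\ge M$. Thus
\[
\mu(\cQ)\ge2^{n-s-t}/4=\Omega(2^n\log N/n^2).
\]
Finally, let $\cG=2^X$ and
\[
\cF=\{u\cup S\mid u\subseteq X,\ S\subseteq Y,\ u=\emptyset\text{ or }(u,H_uS)\notin\Psi\}.
\]
With $X$ first in the order, both sizes are at most $2+n2^{s+\ell}\le N$. We have $\cF/\cG=\cQ$. Lemma~\ref{lem:rel}(c) with $G_0=\emptyset$ handles the remainder.
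\end{proof}

\subsection{Upper Bounds by Changing the Element Order}

\subsubsection{Quotient and Remainder}
\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(ii)]
By~\eqref{eq:trivial} we may assume $N\le2^{n/4}$. If $\cG=\emptyset$, the results are $2^V$ and $\cF$, so assume $\cG\ne\emptyset$. Let $U$ and $\cQ$ be as in Lemma~\ref{lem:rel}(c), and put
\[
\cG^*=\{S\mid S\cap U\in\cG\},\qquad\cQ^*=\{S\mid S\setminus U\in\cQ\}.
\]
The two results are $\cQ^*\cap2^{V\setminus U}$ and $\cF\setminus(\cG^*\cap\cQ^*)$. In the input order, $\cF$ and $\cG^*$ have widths at most $N$.

Let $j\ge0$ be largest with $N^{2^j}\le2^{n/4}$, so that $2^j>n/(8\log N)$. Move a set $J\subseteq U$ of $\min\{j,|U|\}$ elements to the end of the order. The widths at cuts inside $J$ are at most $2^{2^j}\le2^{n/4}$.

Now let $T$ consist of $J$ and the preceding $t$ elements. A section of $\cF$ on $T$ is determined by one section of each of the $2^{|J|}$ conditionings of $\cF$ on $J$. Hence $w_T(\cF)\le2^{n/4}$, and likewise $w_T(\cG^*)\le2^{n/4}$. Also, $w_T(2^{V\setminus U})\le2$.

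If $J=U$, the section of $\cF$ determines that of $\cQ^*$, so both results have widths at most $2^{n/2+1}$. Otherwise $|J|=j$. Since $\cQ^*$ does not depend on $J$, we have $w_T(\cQ^*)\le2^{2^t}$. Both results then have $w_T\le\min\{2^{n-j-t},2^{n/2+1+2^t}\}$. Using the second bound when $2^t\le n/4$, we find that the widths sum to $O(2^{n-j}/n)=O(2^n\log N/n^2)$.
\end{proof}

\subsubsection{Restrict and the Other Inclusion-Based Operations}
For a down-closed family $\cD\subseteq2^T$ with $|T|=t$, let $e(\cD)$ be the number of edges of the cube $2^T$ with exactly one end in $\cD$. Counting upward and downward edges gives
\begin{equation}\label{eq:boundary}
e(\cD)=\sum_{A\in\cD}(t-2|A|).
\end{equation}
The next lemma says that $\cD$ can be described by about $e(\cD)/t$ bits and a short fingerprint. Fingerprints of this kind go back to the work of Kleitman~\cite{kleitman69} and Sapozhenko~\cite{sapozhenko91} on counting antichains.

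\begin{lemma}\label{lem:container}
For large $t$, one can assign to each down-closed $\cD\subseteq2^T$ a family $\cM\supseteq\cD^\uparrow$ with $|\cM|\le16e(\cD)/t+2^t/t^2$, in such a way that the pair $(\cM,\cD\setminus\cM)$ takes at most $2^{O(2^tt^{-5/4}\log t)}$ values.
\end{lemma}
\begin{proof}
The cube $2^T$ can be partitioned into $b=\binom t{\lfloor t/2\rfloor}$ chains~\cite{btk51}. Sample each chain with probability $\rho=t^{-3/4}$. The fingerprint consists of the sampled chains and their intersections with $\cD$. Call $A$ \emph{decided} if it is strictly below a sampled member of $\cD$, or strictly above a sampled non-member. Let $\cM$ consist of the undecided sets. The fingerprint determines $\cM$ and $\cD\setminus\cM$, and all maximal members of $\cD$ are undecided.

At most $16e(\cD)/t$ sets lie on $t/8$ or more boundary edges. At most $2^{t+1}e^{-t/8}$ sets have size outside $[t/4,3t/4]$. Any other set $A$ has at least $t/8$ upper neighbors in $\cD$ if $A\in\cD$, and at least $t/8$ lower neighbors outside $\cD$ if $A\notin\cD$. These neighbors lie in distinct chains, so $A$ is undecided with probability at most $e^{-\rho t/8}$.

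By Markov's inequality, some sample has at most $3\rho b$ chains and leaves at most $3\cdot2^te^{-\rho t/8}$ of these other sets undecided. This gives the bound on $|\cM|$. A chain meets $\cD$ in one of at most $t+2$ ways. Hence the number of fingerprints with at most $3\rho b$ chains is $2^{O(\rho b\log t)}$.
\end{proof}

Put $t_1=\lceil\log(n\log n)\rceil$. For an ordered $t_1$-set $T$, the pairs $(t,Q)$ with $0\le t\le t_1$ and $Q\subseteq T\setminus T_t$ are the nodes of a complete binary tree. Given $\cM\subseteq2^T$, the \emph{load} of $(t,Q)$ is the number of sets in the section $\cM[Q]$ on $T_t$. A node is \emph{heavy} if its load exceeds $n/16$.

\begin{lemma}\label{lem:split}
If $T$ is ordered uniformly at random, the expected number of heavy nodes is at most $128|\cM|/n$.
\end{lemma}
\begin{proof}
Call a node \emph{balanced} if each child has at least a quarter of its load. The nodes of load greater than $n/64$ form a subtree with at most $64|\cM|/n$ leaves. A balanced heavy node has both children in this subtree. So there are at most $64|\cM|/n$ balanced heavy nodes.

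Now condition on the order outside $T_t$, and let $(t,Q)$ be heavy. Then $t>\log n-4$, and $\cM[Q]$ has density at least $1/(32\log n)$ in $2^{T_t}$. Let $A$ be uniform in $\cM[Q]$, and let $h$ be the binary entropy function. Subadditivity of entropy gives
\[
\sum_{v\in T_t}\bigl(1-h(\Pr[v\in A])\bigr)\le\log(32\log n).
\]
Thus only $O(\log\log n)$ elements $v$ have $\Pr[v\in A]\notin[1/4,3/4]$. The next element of the order is uniform in $T_t$, so the node is balanced with probability at least $1/2$. Summing over the nodes proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(iii)]
Let $\cO$ be the result. We associate with it a family $\cK$ that is closed under pairwise intersection.
\begin{enumerate}
\item[(A)] For permit and nonsubset, let $\cK=\down(\cG)$. For restrict and nonsuperset, let $\cK=2^V\setminus\up(\cG)$. Then $\cO$ is $\cF\cap\cK$ or $\cF\setminus\cK$.
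\item[(B)] For maximal, minimal, and minimal hitting set, $\cO$ is an antichain. Let $\cK=\down(\cO)$.
\item[(C)] For closure, let $\cK=\cO$.
\end{enumerate}
Let $L$ consist of the last $m=\lfloor n/8\rfloor$ elements of the input order, and permute them uniformly at random. We show that the expected sum of the widths of $\cO$ is $O(2^n/n^{3/2})$. The levels $t>2\log n$ contribute $O(2^n/n^2)$. So let $1\le t\le2\log n$. The set $T=T_t$ is then a uniform $t$-subset of $L$. For a prefix $P$, define
\[
\cD_P=\down(\cK[P]),\qquad\cE_P=\cD_P\setminus\cK[P].
\]
In cases (A) and (B), $\cE_P$ is empty. In case (B), $\cO[P]\subseteq\cD_P^\uparrow$. Call $\cD_P$ \emph{trivial} if it is $\emptyset$ or $2^T$.

\emph{Step 1: three estimates.} We claim that
\begin{align}
\EE\textstyle\sum_P|\cE_P|&\le2^nt/m,\label{eq:e1}\\
\EE\textstyle\sum_Pe(\cD_P)&=O(2^nt/\sqrt n),\label{eq:e2}\\
\EE\,|\{P\mid\cD_P\text{ is not trivial}\}|&=O(2^{n-t}t/\sqrt n).\label{eq:e3}
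\end{align}
If $S\notin\cK$ is contained in a member of $\cK$, there is a smallest such member. Fix an element $v(S)$ of it outside $S$. Then $S\cap T\in\cE_{S\setminus T}$ implies $v(S)\in T$, which has probability at most $t/m$. This gives~\eqref{eq:e1}.

By~\eqref{eq:boundary} and~\eqref{eq:e1}, the left side of~\eqref{eq:e2} is at most
\[
\frac tm\sum_{S\in\cK}(m-2|S\cap L|)+\frac{2^nt^2}{m}\le\frac{2^nt}{\sqrt m}+\frac{2^nt^2}m,
\]
since the mean of $\bigl|m-2|S\cap L|\bigr|$ over all $S$ is at most $\sqrt m$.

For~\eqref{eq:e3}, let $P$ be a uniform subset of $V\setminus T$. We have $\cD_P=2^T$ exactly when $P\cup T\in\cK$. We have $\cD_P\ne\emptyset$ exactly when $P\in\cK$ or $\emptyset\in\cE_P$. So $\cD_P$ is not trivial with probability
\[
\Pr[P\in\cK]-\Pr[P\cup T\in\cK]+\Pr[\emptyset\in\cE_P].
\]
Both $P$ and $P\cup T$ are uniformly distributed given the size of their intersection with $L$. These sizes are $\xi$ and $\xi+t$, where $\xi$ is binomial with parameters $m-t$ and $1/2$. Their total variation distance is at most $t\max_i\Pr[\xi=i]=O(t/\sqrt n)$, and this bounds the first difference. Given $P$, the set $T$ is a uniform $t$-subset of $L\setminus P$. Using $v(P)$, the last term is therefore at most $\EE[t/(m-\xi)]=O(t/n)$. This proves~\eqref{eq:e3}.

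\emph{Step 2: side information.} Call $P$ \emph{exceptional} if $|\cE_P|>n/\log^2n$. By~\eqref{eq:e1}, the expected number of exceptional prefixes is $O(2^n\log^3n/n^2)$. The \emph{side information} of any other prefix consists of $\cE_P$ and, in case (A), $\cF[P]$. There are $2^{o(n)}$ possibilities for $\cE_P$. The section $\cF[P]$ is determined by $P\cap L$ and one of the at most $N$ sections of $\cF$ on $L$. So the side information takes at most $2^{(5/8+o(1))n}$ values.

\emph{Step 3: the levels $t_1<t\le2\log n$.} If $P$ is not exceptional and $\cD_P$ is trivial, then $\cO[P]$ is determined by the side information and two more bits. By~\eqref{eq:e3}, the expected contribution of these levels is at most
\[
O\Bigl(\frac{2^n}{\sqrt n}\sum_{t>t_1}\frac t{2^t}\Bigr)+O\Bigl(\frac{2^n\log^4n}{n^2}\Bigr)+2^{(5/8+o(1))n}=O\Bigl(\frac{2^n}{n^{3/2}}\Bigr).
\]

\emph{Step 4: the levels $t\le t_1$.} Now take $T=T_{t_1}$. For each prefix $P$, apply Lemma~\ref{lem:container} to $\cD_P$ to obtain $\cM_P$, without reference to the order inside $T$. The pair $(\cM_P,\cD_P\setminus\cM_P)$ takes $2^{o(n)}$ values. Together with the side information, it determines $\cO[P]\setminus\cM_P$ in all three cases.

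Every section of $\cO$ on $T_t$ belongs to a node $(t,Q)$ in the tree of some prefix $P$. We count these sections in three groups.
\begin{itemize}
\item $P$ is exceptional. Levels with $2^t\le n/16$ have width at most $2^{n/16}$. On the other levels, the tree of $P$ has $O(\log n)$ nodes in total. The expected contribution is $O(2^n\log^4n/n^2)$.
\item $P$ is not exceptional and the node is not heavy for $\cM_P$. The section is determined by the above pair, the side information, $(t,Q)$, and at most $n/16$ membership bits. There are at most $2^{(11/16+o(1))n}$ such sections.
\item The node is heavy. Then $|\cM_P|>n/16$. Since $2^{t_1}/t_1^2=o(n)$, Lemma~\ref{lem:container} gives $|\cM_P|\le32e(\cD_P)/t_1$. By Lemma~\ref{lem:split} and~\eqref{eq:e2}, the expected number of heavy nodes is
\[
O\Bigl(\frac1{nt_1}\,\EE\sum_Pe(\cD_P)\Bigr)=O\Bigl(\frac{2^n}{n^{3/2}}\Bigr).
\]
\end{itemize}
Some order therefore has width sum $O(2^n/n^{3/2})$, and Lemma~\ref{lem:width} completes the proof.
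\end{proof}

\section{Blow-Up in Terms of the Operand Size}
This section proves Theorem~\ref{thm:size}.

\subsection{Upper Bounds for ZDDs}
The bound $2^{O(n)}$ follows from~\eqref{eq:trivial}. It remains to treat meet, permit, nonsubset, maximal, and closure on ZDDs. What these operations share is that an element can occur in the result only if it occurs in all the operand sets that produce it.

Number the elements $1,\dots,n$ in the input order. Let $n_j$ be the total number of operand nodes labeled $j$, so that $\sum_jn_j\le2N$. In this subsection, a section with prefix $P$ is taken on the elements after $\max P$, where $\max\emptyset=0$. Let $\cO$ be the result. Let $a_j$ be the number of distinct sections $\cO[P]$ with $\max P=j$, and put $\sigma_j=a_0+\dots+a_j$.

The pair $(\max P,\cO[P])$ determines the section of $P$ at every later cut. Hence all widths are at most $\sigma_n$. It also determines $\cO[P\cup\{j\}]$ for $j>\max P$, so $a_j\le\sigma_{j-1}$. Suppose that in addition $a_j\le g(n_j)$ for an increasing function $g$, and fix $\theta\ge1$. Each of the at most $2N/\theta$ indices with $n_j>\theta$ at most doubles $\sigma$, and each other index adds at most $g(\theta)$. Therefore
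\begin{equation}\label{eq:doubling}
\sZ_<(\cO)\le2+n\,2^{2N/\theta}\bigl(1+ng(\theta)\bigr).
\end{equation}

To find $g$, let $P,Q,Q'$ range over sets with largest element $j$. A nonempty section $\cF[Q]$ or $\cG[Q]$ is represented by the hi-child of a node labeled $j$. So there are at most $n_j$ such sections.

\begin{description}
\item[Meet.] We have $\cO[P]=\bigcup_{Q\cap Q'=P}\cF[Q]\sqcap\cG[Q']$, so $g(\theta)=2^{\theta^2}$ works. Taking $\theta=N^{1/3}$ in~\eqref{eq:doubling} gives $2^{O(N^{2/3})}$.

\item[Permit, nonsubset, and maximal.] The section $\cO[P]$ is, respectively,
\[
\cF[P]\oslash\bigcup_{Q\supseteq P}\cG[Q],\qquad\cF[P]\nearrow\bigcup_{Q\supseteq P}\cG[Q],\qquad\cF[P]^\uparrow\nearrow\bigcup_{Q\supsetneq P}\cF[Q].
\]
So $g(\theta)=(\theta+1)2^\theta$ works, and $\theta=\sqrt N$ gives $2^{O(\sqrt N)}$.

\item[Closure.] A set $S$ is in $\cF^\cap$ exactly when some member of $\cF$ contains $S$ and, for each $i\notin S$, some member contains $S$ and omits $i$. Put $\cY=\bigcup_{Q\supseteq P}\cF[Q]$. For $i<j$ with $i\notin P$, put $\cY_i=\bigcup_{Q\supseteq P,\,i\notin Q}\cF[Q]$. Then $\cO[P]=\cY^\cap\cap\bigcap_i\down(\cY_i)$. This depends only on $\cY$ and on the \emph{set} of families $\cY_i$, each of which has at most $2^{n_j}$ possible values. So $g(\theta)=2^{\theta+2^\theta}$ works, and $\theta=\frac12\log N$ gives $2^{O(N/\log N)}$.
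\end{description}

\subsection{Lower Bounds}
We construct instances with $O(k)$ elements whose results have $\mu=2^{\Omega(k)}$. On BDDs the operands have size $O(k)$. On ZDDs they have size $O(k)$, $O(k\log k)$, $O(k^{3/2})$, or $O(k^2)$, according to the four values of $\varphi_\diamond$. Consecutive admissible values of $k$ will have bounded ratio.

This suffices. Given $n$ and $N$, choose the largest $k$ for which the instance has at most $n$ elements and operand size at most $N/2$. Put the unused elements first in the order, absent from all sets. This adds no ZDD nodes and at most $n\le N/2$ BDD nodes.

\subsubsection{Two Tools}
There is a constant $\eta>0$ such that, for every large even $q$, some $3$-regular graph $H$ on $q$ vertices has at least $\eta\min\{a,q-a\}$ edges leaving each set of $a$ vertices~\cite{bollobas88}. Put $k=q^2$ and
\[
Y=V(H)^2,\qquad\cT=\{e\times e'\mid e,e'\in E(H)\},\qquad\cU=\up(\cT),\qquad\cI=2^Y\setminus\cU.
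\]
Each member of $\cT$ has four elements, and each element lies in nine members. The next lemma is the expander argument of~\cite{bs17,acms20}. We use a product because meet requires one.

\begin{lemma}\label{lem:expander}
For every $I\subseteq Y$ with $|I|=k/2$, both $\cU$ and $\cI$ have $2^{\Omega(k)}$ distinct sections on $Y\setminus I$.
\end{lemma}
\begin{proof}
The set $I$ separates $k^2/2$ ordered pairs of points of $Y$. Connect each such pair by changing first one coordinate and then the other. One of the two steps is also separated. Hence $q\sum_\lambda2a_\lambda(q-a_\lambda)\ge k^2/2$, where $\lambda$ ranges over the rows and columns of $Y$ and $a_\lambda=|I\cap\lambda|$.

The copy of $H$ on $\lambda$ has at least $\eta a_\lambda(q-a_\lambda)/q$ separated edges, so there are at least $\eta k/4$ in total. Each lies in a member of $\cT$, and each member contains four edges of these copies. Thus $\Omega(k)$ members of $\cT$ meet both $I$ and $Y\setminus I$. Greedily select $\Omega(k)$ of them, $E_1,\dots,E_d$, so that no member of $\cT$ meets two selected ones.

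For $J\subseteq\{1,\dots,d\}$, let $P_J=\bigcup_{i\in J}(E_i\cap I)$. The only members of $\cT$ inside $\bigcup_iE_i$ are the $E_i$ themselves. So $P_J\cup(E_i\setminus I)\in\cU$ exactly when $i\in J$, and the $2^d$ sections are distinct.
\end{proof}

For any set $Y$, let $Y'=\{y'\mid y\in Y\}$ be a disjoint copy, and let $\widehat S=S\cup\{y'\mid y\in Y\setminus S\}$ for $S\subseteq Y$.

\begin{lemma}\label{lem:rail}
Suppose that $\cH\subseteq2^Y$ has at least $M$ distinct nonempty sections on $Y\setminus I$ whenever $|I|=\lfloor|Y|/2\rfloor$. Let $\cO\subseteq2^{Y\cup Y'}$ satisfy $\widehat S\in\cO\Leftrightarrow S\in\cH$, and suppose that no member of $\cO$ contains a pair $\{y,y'\}$. Then $\mu(\cO)\ge M$.
\end{lemma}
\begin{proof}
Given an order, take an initial segment $L$ that meets exactly $\lfloor|Y|/2\rfloor$ pairs, and let $I\subseteq Y$ index these pairs. Let $P_1,P_2\subseteq I$ have distinct nonempty sections in $\cH$. We show that $\widehat{P_1}\cap L$ and $\widehat{P_2}\cap L$ have distinct sections in $\cO$.

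Suppose first that $P_1$ and $P_2$ agree on all pairs split by $L$. Take $A$ in exactly one of $\cH[P_1]$ and $\cH[P_2]$. Then $\widehat{P_1\cup A}\setminus L=\widehat{P_2\cup A}\setminus L$ distinguishes the two prefixes.

Otherwise, by symmetry, there is a split pair of which $\widehat{P_1}$ uses the element outside $L$ and $\widehat{P_2}$ the element inside. Take $A\in\cH[P_1]$. The set $\widehat{P_1\cup A}\setminus L$ completes the first prefix to a member of $\cO$, and the second to a set containing a pair.
\end{proof}

\subsubsection{Linear-Sized Operands}
Let $V=\{z\}\cup X\cup Y\cup Y'$, ordered as $z$, then $X$, then the pairs $y,y'$ one after another. We define a family $\cS$ of size $O(k)$, depending on the type of diagram.
\begin{itemize}
\item For ZDDs, let $X=\emptyset$ and $\cS=\cT$. A ZDD needs at most one inner node for each occurrence of an element in a member.
\item For BDDs, let $|X|=\lceil\log|\cT|\rceil$, fix a surjection $u\mapsto E_u$ from $2^X$ to $\cT$, and let $\cS=\{S\subseteq V\setminus\{z\}\mid E_{S\cap X}\subseteq S\}$. Its BDD is a decision tree on $X$ followed by four tests on each branch.
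\end{itemize}
In both cases, every member of $\cS$ avoids $z$ and contains a member of $\cT$. Conversely, every member of $\cT$ extends to a member of $\cS$ by adding elements of $X$. Hence $\cU$ is a conditioning of $\up(\cS)$. The other families below have size $O(k)$ because they are obtained from $\cS$, from $\cT$, or from families of constant width, by complementing or by branching on the first element.

\begin{description}
\item[The three joins, restrict, and nonsuperset.] Each of the three joins of $\cS$ with $2^V$ equals $\up(\cS)$, and so does $2^V\bigtriangleup\cS$. The family $2^V\searrow\cS$ is its complement. Apply Lemma~\ref{lem:expander}.

\item[Minimal.] Let $\cF=\cS\cup\{\{z\}\cup X\cup\widehat S\mid S\subseteq Y\}$. Conditioning $\cF^\downarrow$ on the presence of $\{z\}\cup X$ gives $\{\widehat S\mid S\in\cI\}$. Apply Lemmas~\ref{lem:expander} and~\ref{lem:rail}.

\item[Minimal hitting set.] Let $\cF=\cS\cup\{\{z,y,y'\}\mid y\in Y\}$. A subset of $Y\cup Y'$ hits $\cF$ exactly when it hits $\cT$ and every pair. The minimal such sets are the $\widehat S$ with $Y\setminus S\in\cI$. After exchanging $Y$ and $Y'$, this is the family of the previous case.

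\item[Delta, quotient, and remainder on BDDs.] The family $\cU$ is a conditioning of $\cS\boxplus2^X$. For $\cF=2^V\setminus\cS$ and $\cG=2^X\cup\{\{z\}\}$, the family $\cI$ is a conditioning of $\cF/\cG$. Lemma~\ref{lem:rel}(c) with $G_0=\{z\}$ handles the remainder.

\item[Delta, quotient, and remainder on ZDDs.] Let $\cT'$ be the copy of $\cT$ on $Y'$. Let $\cJ=\{S\cup R'\mid R\subseteq S\subseteq Y\}$, where $R'$ is the copy of $R$; this family has constant width. Conditioning $\cJ\boxplus\cT'$ on the absence of $\{z\}\cup Y'$ gives $\cU$. For $\cF=2^V\setminus\cJ$ and $\cG=\cT'\cup\{\{z\}\}$, we have $\cF/\cG=\cI$. Again $G_0=\{z\}$ handles the remainder.

\item[The remaining operations on BDDs.] The map $\cF\mapsto\overline\cF$ preserves BDD size. So Lemma~\ref{lem:rel}(a) handles meet, permit, nonsubset, and maximal. Lemma~\ref{lem:rel}(b) with $\cH=\overline\cS$ handles closure.
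\end{description}

\subsubsection{Permit, Nonsubset, Maximal, Meet, and Closure on ZDDs}
For permit, nonsubset, and maximal, use the BDD instances just constructed. By Lemma~\ref{lem:width}, their ZDD sizes are $O(k^2)$.

For meet, introduce elements $x_e$ and $x'_e$ for $e\in E(H)$, placed before $Y$, and let
\begin{align*}
\cF&=\{\{x_e\}\cup S\mid e\in E(H),\ e\times V(H)\subseteq S\subseteq Y\},\\
\cG&=\{\{x'_e\}\cup S\mid e\in E(H),\ V(H)\times e\subseteq S\subseteq Y\}.
\end{align*}
These have widths $O(q)$ and hence size $O(k^{3/2})$. Since $\up(\{A\})\sqcap\up(\{B\})=\up(\{A\cap B\})$, we get $\cF\sqcap\cG=\cU$, and Lemma~\ref{lem:expander} applies.

For closure, we use a function that outputs an addressed input bit, as in~\cite{bryant91,sz00}. Let $d\ge2$, $Y=\FF_2^d\setminus\{0\}$, and $k=2^d-1$. Put
\[
h(S)=\sum_{y\in S}y,\qquad\cH=\{S\subseteq Y\mid h(S)\in S\cup\{0\}\}.
\]
If $|I|=\lfloor k/2\rfloor$, then $Y\setminus I$ has $2^{d-1}$ nonzero vectors and so spans $\FF_2^d$. Any prefix can thus be completed to have any prescribed sum. Choosing the sum $0$ shows that every section of $\cH$ is nonempty. Two prefixes with the same sum that differ at $y$ are distinguished by a completion with sum $y$. Hence $\cH$ has at least $2^{|I|-d}=2^{\Omega(k)}$ distinct nonempty sections on $Y\setminus I$.

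Introduce elements $x_{i,b}$ for $1\le i\le d$ and $b\in\FF_2$, and $z_y$ for $y\in Y$. Let $\cF$ consist of the sets
\[
F_{S,i}=\{x_{i,h(S)_i}\}\cup\widehat S\cup\{z_y\mid y\in Y\setminus S,\ y_i=h(S)_i\}\qquad(S\subseteq Y,\ 1\le i\le d).
\]
Order the $x_{i,b}$ first and then the triples $y,y',z_y$. To test membership, we need only remember $(i,b)$, the $i$th bit of the running sum, and a constant amount of information about the current triple. So $\cF$ has widths $O(d)$ and size $O(k\log k)$.

The members of $\cF$ containing $\widehat S$ are exactly $F_{S,1},\dots,F_{S,d}$. Their intersection is
\[
\widehat S\cup\{z_y\mid y\in Y\setminus S,\ y=h(S)\}.
\]
Therefore $\widehat S\in\cF^\cap$ exactly when $S\in\cH$. No member of $\cF^\cap$ contains a pair $\{y,y'\}$. Conditioning on the absence of all $x_{i,b}$ and $z_y$ and applying Lemma~\ref{lem:rail} gives $\mu(\cF^\cap)=2^{\Omega(k)}$. This completes the proof of Theorem~\ref{thm:size}.\qed

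\subsection{Discussion}
The upper bound in Theorem~\ref{thm:main}(iii) uses the operand size only in case (A), and there only the size of $\cF$. It therefore shows that \emph{every} monotone family, antichain, or intersection-closed family on $n$ elements has a BDD and a ZDD of size $O(2^n/n^{3/2})$ under some order. For the four unary operations, polynomial-sized operands are thus as bad as arbitrary operands, up to a constant factor.

Our results have three limitations. First, the operands for Theorem~\ref{thm:main} are obtained by a random choice, whereas those of~\cite{nnd24} are explicit. Second, we have not optimized the exponent $54$, and for $2n\le N<n^{54}$ we determine only the order of $\log W$. Third, our upper bounds concern the size of the result. They do not bound the running time of the recursive procedures in existing packages.

\section{Conclusion}
For each of the fifteen operations, we determined the worst-case size of the optimally reordered result up to a constant factor when $n^{54}\le N\le2^{n/2}$. We determined its logarithm up to a constant factor for all $N\ge2n$. The operations fall into three classes by the number of elements and, on ZDDs, into four classes by the operand size.

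It remains open to find the leading constants in the exponents of Theorem~\ref{thm:size}, and the smallest operand size at which the bounds of Theorem~\ref{thm:main} are attained.

\end{document}
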